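\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Extensive Metastable Voltage of Josephson Junction Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A current-biased chain of $N$ small Josephson junctions with a
self-capacitance has been predicted to show a voltage staircase which
starts at $2\Delta/e$, with a single junction switched to the gap
voltage. We show that in the same model the staircase starts at a
voltage proportional to $N$. For any ratio of the capacitances at least
$\lfloor (N+4)/6\rfloor$ junctions switch without exponential delay.
With random offset charges all but $O(\ln N)$ of them do so on average.
We derive the underlying rule of Bragg reflection from the
Schr\"odinger equation, and prove a nonperturbative extensive bound on
the voltage during the first Bloch period. At fixed $N$ the effect does
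not persist down to zero current: Bloch oscillations return below a
current proportional to $E_J^{2N}$.
\end{abstract}
\maketitle

Arrays of small Josephson junctions, in which the charging energy $E_C$
exceeds the Josephson energy $E_J$, show both voltage steps of height
$V_0=2\Delta/e$ \cite{Kanda} and the back-bending characteristic of
Bloch oscillations \cite{Ikegami}. Here $\Delta$ is the superconducting
gap. Blanter, Sch\"on, and Zaikin \cite{BSZ} related the steps to the
self-capacitance $C_0$ of the grains, which prevents two junctions from
being Bragg reflected together. They concluded that a chain of $N$
junctions has a mean voltage $\bar V\ge V_0$ at any current. In their
picture the plateau $V_0$ is reached quickly, and the plateaus
$2V_0,\dots,NV_0$ only after exponentially long times. Later studies of
chains have dealt with phase locking \cite{Maibaum} and with depinning
\cite{Cedergren}, and we know of none which improves on this bound.

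The aim of this article is to show that the same mechanism switches a
finite fraction of all the junctions. Let $C$ be the junction
capacitance, and put
$$\epsilon=C_0/C>0,\quad 2\cosh\kappa=2+\epsilon,\quad
\ell=\kappa(N+1),$$
so that $1/\kappa$ is the screening length. Within the description used
in Ref.~\cite{BSZ} we prove, for every $N\ge2$ and every $\epsilon$,
\begin{gather}
\bar V\ge\left\lfloor\frac{N+4}{6}\right\rfloor V_0,\label{res1}\\
\bar V>(N-1)\left(1-\sqrt{\frac{\sinh\ell}{2\ell}}\right)V_0 .
\label{res2}
\end{gather}
For $\ell\to0$ the second bound exceeds $0.29(N-1)V_0$. If the grains
carry random offset charges, however weak, the disorder average obeys
\begin{equation}\label{res3}
\langle\bar V\rangle\ge\left[N-O(\kappa^{-1}\ln N)\right]V_0 .
\end{equation}
Almost the whole staircase of a long chain is then skipped. None of
these bounds involves the Zener probability. We go on to examine the
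range of currents in which the description holds, and find that the
claim $\bar V\ge V_0$ fails for the very lowest ones.

The couplings behind these results are ferromagnetic. Such couplings
are known to spoil adiabatic passage in mean-field models
\cite{WuNiu,Garanin}, and swept Ising ferromagnets were studied in
Ref.~\cite{Miyashita}. We use no mean-field approximation.

We begin by recalling the single junction \cite{SZ}, with
$E_J\ll E_C=e^2/2C$. The current $I$ raises its charge to $e$, where a
Cooper pair can tunnel and reset the charge to $-e$. This Bragg
reflection is missed with the probability
\begin{equation}
\lambda=\exp(-I_Z/I),\qquad I_Z=\pi eE_J^2/8\hbar E_C .
\end{equation}
After a miss the voltage grows until single electrons start to tunnel,
and then remains near $V_0$. For $I\ll I_Z$ the waiting time
$t_Z=2e/I\lambda$ is exponentially long.

Consider now $M=N+1$ grains. The capacitance matrix of the junctions is
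$C(1+\epsilon G)$, with $G_{ij}=i(M-j)/M$ for $i\le j$ \cite{BSZ}. We
measure energy in units of $4E_C$ and time by $x=It/2e$. The junction
charges are $2e(y_j+x-n_j)$, where $2en_j$ has passed through junction
$j$ and $y_j$ describes offset charges. The Schr\"odinger equation is
$i\omega\partial_x\psi=H\psi$, with
\begin{gather}
H=E({\bf n},x)+\eta\sum_j(1-\cos\theta_j),\label{ham}\\
E=\sum_{ij}(y_i+x-n_i)K_{ij}(y_j+x-n_j).\nonumber
\end{gather}
Here $K=(1+\epsilon G)^{-1}$, $\eta=E_J/4E_C$,
$\omega=\hbar I/8eE_C$, and $e^{\pm i\theta_j}$ shifts $n_j$ by one.

The matrix $K$ is found as usual for tunnel junction chains
\cite{Bakhvalov}. The inverse $A$ of $G$ has $2$ on the diagonal and
$-1$ next to it, and $K=1-\epsilon R=RA$ with $R=(A+\epsilon)^{-1}$.
Write $s_z=\sinh\kappa z$, $c_z=\cosh\kappa z$, and
$\tau=\tanh(\kappa/2)$. Then $R_{ij}=s_is_{M-j}/s_1s_M$ for $i\le j$,
and
\begin{align}
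J_{ij}&\equiv-K_{ij}=2\tau s_is_{M-j}/s_M\quad(i<j),\nonumber\\
a_j&\equiv K_{jj}/2=1/2-\tau s_js_{M-j}/s_M,\label{matrix}\\
g_j&\equiv\textstyle\sum_iK_{ij}=(s_j+s_{M-j})/s_M.\nonumber
\end{align}
These quantities are positive, $J_{ji}=J_{ij}$, $g_j<1$, and
\begin{equation}\label{sum}
2a_j=g_j+\sum_{i\ne j}J_{ij}.
\end{equation}
The voltage across junction $j$ is $(2e/C)v_j$, where
\begin{equation}\label{volt}
v_j=v_j(0)+g_jx-2a_jn_j+\sum_{i\ne j}J_{ij}n_i
\end{equation}
and ${\bf v}(0)=K{\bf y}$. With $\gamma=\sum_jg_j$, the Cauchy--Schwarz
inequality gives
\begin{equation}\label{speed}
\partial_xE=2\sum_jv_j,\qquad(\partial_xE)^2\le4\gamma E .
\end{equation}

For small $\eta$ the chain is represented by a point which drifts in
charge space and jumps on critical surfaces \cite{BSZ}. It starts from
${\bf n}=0$ with $|v_j(0)|<a_j$, and the jumps obey two rules.

(a) When $v_j=a_j$, a Bragg reflection $n_j\to n_j+1$ may take place.
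It conserves $E$ and resets $v_j$ to $-a_j$.

(b) An electron tunnels, $n_j\to n_j+1/2$, as soon as the energy
$v_j-a_j/2$ released in this process is at least $u=2\Delta/4E_C$.

Simultaneous events are carried out one after another. As in
Ref.~\cite{BSZ} the gap is taken to be large. Specifically we assume
$u>3a_j/2$ for all $j$, for which $2\Delta\ge3E_C$ suffices. A finite
time contains finitely many events, since each raises $\sum n_j$ while
$E$ stays bounded by (\ref{speed}).

By (\ref{volt}), $v_j$ is raised by the drift and by every event in
another junction, as in a network of pulse-coupled oscillators
\cite{MS}. The surface $v_j=-a_j$ is therefore touched only right after
a reflection in $j$, where tunneling back would merely undo it. We call
a junction {\em switched} once $v_j>a_j$. It then remains switched,
because rule (b) leaves $v_j\ge u-a_j/2>a_j$.

Let $F$ be the set of junctions whose first event is a Bragg
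reflection, and let $k=N-|F|$. The other $k$ junctions switch before
passing any pair. All $v_j$ are bounded, so $n_j=x+O(1)$, and each of
these junctions passes $2x+O(1)$ electrons. Every electron dissipates
at least $2\Delta$, while $E$ is bounded. The balance of energy gives
$I\bar V\ge2\Delta kI/e$, that is,
\begin{equation}\label{kV}
\bar V\ge kV_0 ,
\end{equation}
where $\bar V$ is the lower limit of the long-time average. Rule (b)
also gives $\bar V\le N(V_0+e/2C)$, so a bound linear in $N$ is of the
best possible order.

No exponentially long time is involved. As long as $n_j=0$ we have
$x=\sum_i(1+\epsilon G)_{ji}[v_i-v_i(0)]$. Between events
$v_i-v_i(0)<u+1$, and the row sums of $G$ do not exceed $M^2/8$. Hence
every junction has had its first event by
\begin{equation}\label{T}
x=T\equiv(u+1)(1+\epsilon M^2/8).
\end{equation}
It remains to estimate $k$. We first take ${\bf y}=0$ and allow
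arbitrary choices in rule (a). By (\ref{sum}), nothing happens until
$x>1/2$.

For $N=2$ both junctions reach their critical surfaces together. A
reflection in one pushes the other beyond its surface, so $k\ge1$. This
is the effect found in Ref.~\cite{BSZ}. It relies on symmetry, which
relates a junction only to its mirror image. We now show that a
reflection also pushes a {\em neighboring} junction over, anywhere in
the middle third of the chain.

{\it Arbitrary capacitances}: Put $p=j+1/2$ and $r=M-p$, and let
$M/3\le p\le2M/3$. We claim that $j$ and $j+1$ cannot both belong to
$F$. Suppose they do. By mirror symmetry we may assume that $j$ is
reflected first. Just before this event $n_j=n_{j+1}=0$ and $v_j=a_j$.
For $i=j,j+1$, Eqs.~(\ref{matrix}) and (\ref{volt}) give
\begin{gather*}
v_i=(\alpha s_{M-i}+\beta s_i)/s_M,\\
\alpha=x+2\tau\sum_{l<j}s_ln_l,\quad
\beta=x+2\tau\!\sum_{l>j+1}\!s_{M-l}n_l .
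\end{gather*}
Whatever the previous history, $\beta\ge x>1/2$. Eliminating $\alpha$
we find
$$s_{M-j}v_{j+1}-s_{M-j-1}v_j=\beta s_1 .$$
After the reflection junction $j+1$ exceeds its critical value by
$d=v_{j+1}+J_{j,j+1}-a_{j+1}$. Inserting $v_j=a_j$ and using
(\ref{matrix}), we obtain
\begin{align*}
s_{M-j}d&=\beta s_1-\tfrac12(s_{M-j}-s_{M-j-1})\\
&\quad+\tau s_{M-j}s_{M-j-1}(s_j+s_{j+1})/s_M\\
&=s_{1/2}\left[2\beta c_{1/2}-c_r+s_p(c_{2r}-c_1)/s_M\right].
\end{align*}
The identity $s_pc_{2r}-c_rs_{p+r}=-s_rc_{r-p}$ turns this into
\begin{equation}\label{push}
s_{M-j}d=\frac{s_{1/2}}{s_M}
\left[2\beta c_{1/2}s_M-s_rc_{r-p}-s_pc_1\right].
\end{equation}
Now $2\beta c_{1/2}>1$ and $s_M=s_rc_p+s_pc_r$. Also $c_p\ge c_{r-p}$
because $0<r\le2p$, and $c_r>c_1$ because $r\ge3/2$. Thus $d>0$.
Junction $j+1$ is switched and can never be reflected, which
contradicts $j+1\in F$.

The middle third contains at least $\lfloor M/3\rfloor$ such pairs.
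Each has a member outside $F$, and a junction belongs to at most two
pairs. Hence $k\ge\lfloor(N+4)/6\rfloor$, which proves (\ref{res1}).

The plateau $V_0$ is in fact absent already for $N=3$. If $2\in F$, the
claim excludes both end junctions from $F$. If $2\notin F$, it is
enough to note that $v_1=v_3$ as long as $n_1=n_3=0$, so that the end
junctions cannot both belong to $F$. In either case $\bar V\ge2V_0$.

{\it Short chains}: In proving (\ref{res2}) we may assume that
$\mu\equiv\ell/\sinh\ell\ge1/2$ and that $F$ is not empty. Then
$g_j\ge1/\cosh(\ell/2)>1/2>a_j$. Since $v_j\ge g_jx$ while $n_j=0$, all
first reflections occur at $x<1$. No other event occurs so early.
Indeed, for $x<1$ and all $n_i\le1$, Eqs.~(\ref{sum}) and (\ref{volt})
give $v_j<2a_j(1-n_j)$, which excludes both a second reflection and
rule (b).

Let $j$ be the last member of $F$ to have its first reflection. At that
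moment $v_j=a_j$ and $x>1/2$, so that
\begin{equation}\label{half}
\sum_{i\in F\setminus\{j\}}J_{ij}=a_j-g_jx<\frac12\sum_{i\ne j}J_{ij}.
\end{equation}
Divide by $2\tau s_js_{M-j}/s_M$. For $i<j$ the weight $J_{ij}$ becomes
$s_i/s_j$, which lies between $\mu i/j$ and $i/j$. The mirror statement
holds for $i>j$. The right side of (\ref{half}) is then at most
$(N-1)/4$. If $F$ has $\nu_1$ members to the left of $j$ and $\nu_2$ to
the right, the left side is at least
$$\frac\mu2\left[\frac{\nu_1(\nu_1+1)}{j}
+\frac{\nu_2(\nu_2+1)}{M-j}\right]
\ge\frac{\mu(\nu_1+\nu_2)^2}{2(N-1)}.$$
Here we used $(\nu_1+1)/j\ge\nu_1/(j-1)$ for $\nu_1>0$, its mirror
image, and the Cauchy--Schwarz inequality. Since $\nu_1+\nu_2=N-1-k$,
we get $N-1-k<(N-1)/\sqrt{2\mu}$, which proves (\ref{res2}).

The strict inequalities in both arguments hold with a margin
independent of the history. The bounds (\ref{res1}) and (\ref{res2})
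therefore persist for all sufficiently small ${\bf y}$.

{\it Random offset charges}: Let the choices in rule (a) be made by
tossing coins which are independent of the offsets, for instance with
the Zener probability of each junction. Simultaneous events are taken
in a fixed order. We need one property of the distribution of
${\bf v}(0)$: there is a $\rho\ge1$ such that, for each $j$, a set
meeting every line parallel to the $j$th axis in length at most $L$ has
probability at most $\rho L$.

Fix the coins and all $v_i(0)$ with $i\ne j$, and run the chain with
junction $j$ blocked. This auxiliary evolution does not depend on
$v_j(0)$, and it agrees with the true one until the first event in $j$.
Thus $j\in F$ is possible only if $a_j-v_j(0)$ is among the values
taken, for $x\le T$, by
$$g_jx+\sum_{i\ne j}J_{ij}n_i(x)$$
in the auxiliary evolution. This function has slope $g_j$ and finitely
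many jumps, so its values form a set of length $g_jT$. Consequently
$${\rm Prob}(j\in F)\le\rho Tg_j\le2\rho Te^{-\kappa\min(j,M-j)}.$$
We replace the right side by $1$ where it exceeds $1$, and bound the
sum over $j$ by an integral. The result is
\begin{equation}\label{random}
\langle k\rangle\ge N-\frac2\kappa\left[1+\ln(2\rho T)\right].
\end{equation}
Physically, the drift is screened, and a junction deep inside the chain
is charged almost entirely by jumps. These carry it across the critical
surface with no chance of reflection.

Equation (\ref{res3}) follows whenever $\rho$ grows at most as a power
of $N$. We check this for weak and for strong disorder.

For weak disorder let the grains carry independent offsets $2eq_i$,
with $q_i$ uniform in $[-\sigma,\sigma]$ and
$0<\sigma<(1-e^{-\kappa})/2$. Then $(A{\bf y})_j=q_j-q_{j+1}$.
Summation by parts gives
$|v_j(0)|\le2\sigma R_{jj}\le\sigma/s_1<(1-\tau)/2<a_j$, as required.
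To change $v_j(0)$ alone by unity, one shifts ${\bf y}$ by the $j$th
column of $1+\epsilon G$. The $q_i$ then shift by the successive
differences of this column, padded with zeros, whose moduli add up to
$2(1+\epsilon G_{jj})$. Projecting the cube $[-\sigma,\sigma]^M$ along
this direction shows that one can take $\rho=(1+\epsilon M/4)/\sigma$.

For strong disorder let ${\bf y}$ be uniform modulo integers, and let
the chain start in the state of lowest charging energy. Then
${\bf v}(0)$ is uniform in the convex body defined by
$2{\bf n}\cdot{\bf v}\le{\bf n}\cdot K{\bf n}$ for all integer
${\bf n}$. Both $g_1$ and all $J_{i,i+1}$ exceed
$w=\tau e^{-\kappa}(1-e^{-2\kappa})^2$, so that
\begin{equation}\label{form}
{\bf n}\cdot K{\bf n}=\sum_ig_in_i^2+\sum_{i<l}J_{il}(n_i-n_l)^2
\ge w|n_j| .
\end{equation}
The body therefore has a chord of length $w$ along each axis. The
volume of a convex body is at least $1/N$ times the length of a chord
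times the area of the projection along it. Hence one can take
$\rho=N/w$. This completes the proof of (\ref{res3}).

So far we have taken the picture of Bragg reflections for granted. We
now return to the Hamiltonian (\ref{ham}) and ask how far the current
can be lowered. Three ranges have to be distinguished.

{\it Moderately low currents}: Fix $N$, $\epsilon$, ${\bf y}$, and a
time $X$. Let ${\cal N}(x)$ be the finite set of states ${\bf n}$ which
can be reached by rule (a) up to the time $x$. We show that for almost
every ${\bf y}$ with $|v_j(0)|<a_j$ \cite{foot}, the wave function
which starts from ${\bf n}=0$ has at time $X$ a weight
\begin{equation}\label{leak}
O\!\left(\eta+\frac{\eta^2}{\sqrt\omega}
+\frac{\eta^3}{\omega}\ln\frac1\omega\right)
\end{equation}
outside ${\cal N}(X)$, for small $\eta$ and $\omega$. Since
$I/I_Z=4\omega/\pi\eta^2$, this is negligible for
$I\gg I_Z\eta\ln(1/\eta)$. The range includes currents for which
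$\lambda$ is exponentially small.

There are finitely many instants $x_l\le X$ at which a state of
${\cal N}(X)$ lies on a critical surface $v_j=\pm a_j$. Cut $[0,X]$
midway between them. On the interval containing $x_l$ let $P$ project
on ${\cal N}(x_l)$, with diagonal elements $P_{\bf n}$. The projector
only grows from one interval to the next, so it suffices to bound the
loss within each.

Put $W=-\sum_j\cos\theta_j$ and
$\Omega_{\bf mn}=E({\bf m},x)-E({\bf n},x)$. By construction no single
tunneling event leading out of ${\cal N}(x_l)$ is resonant on the
interval. The Schrieffer--Wolff correction \cite{SW}
$$(P_1)_{\bf mn}=W_{\bf mn}(P_{\bf m}-P_{\bf n})/\Omega_{\bf mn},$$
taken as zero when the numerator vanishes, is thus smooth and of finite
rank. It satisfies
\begin{equation}\label{SW}
\frac{d}{dx}\langle P+\eta P_1\rangle=\eta\langle\partial_xP_1\rangle
+\frac{i\eta^2}{\omega}\langle[W,P_1]\rangle .
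\end{equation}
The commutator has the elements
$$\sum_{\bf l}W_{\bf ml}W_{\bf ln}\left[
\frac{P_{\bf l}-P_{\bf n}}{\Omega_{\bf ln}}
-\frac{P_{\bf m}-P_{\bf l}}{\Omega_{\bf ml}}\right].$$
They vanish if $\Omega_{\bf mn}\equiv0$ and $P_{\bf m}=P_{\bf n}$, in
particular on the diagonal. For ${\bf m}\ne{\bf n}$ the affine function
$\Omega_{\bf mn}(x)$ is not identically zero, unless ${\bf y}$ lies on
one of countably many hyperplanes.

Consider the integral over $x$ of one such element times
$\langle Y\rangle$, where $Y=|{\bf m}\rangle\langle{\bf n}|$. The
region $|\Omega_{\bf mn}|<\sqrt\omega$ contributes $O(\sqrt\omega)$.
Elsewhere we insert
$$i\Omega_{\bf mn}\langle Y\rangle=\omega\,d\langle Y\rangle/dx
-i\eta\langle[W,Y]\rangle$$
and integrate the first term by parts. This gives
$O(\sqrt\omega+\eta\ln(1/\omega))$, and (\ref{leak}) follows from
(\ref{SW}).

Rule (a) is thereby justified, including simultaneous crossings and
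interference. Rule (b) remains our model of dissipation. The switching
counted in (\ref{res2}) is complete before any electron tunnels, so it
follows from (\ref{ham}) alone.

{\it Exponentially low currents}: The constants in (\ref{leak}) depend
on $N$. One might therefore suspect that an extensive voltage requires
$E_J\to0$ before $N\to\infty$. This is not so. Take ${\bf y}=0$ and
keep $\ell$ fixed. We show that there are $\eta_0,\delta>0$, depending
only on $\ell$, such that the total voltage obeys
\begin{equation}\label{uniform}
\int_0^1\langle V\rangle\,dx\ge\delta N\frac{e}{2C}
\end{equation}
for all $\eta<\eta_0$, all large $N$, and all $\omega\ge e^{-N}$. The
chain may start from ${\bf n}=0$ or from its ground state. The proof
uses an energy barrier, as do recent rigorous treatments of quantum
metastability \cite{Yin}. All constants in it depend only on $\ell$.

Put $\xi=2x-1$ and $S=\sum_jg_jn_j$. By (\ref{form}),
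\begin{gather}
h\equiv H-\gamma x^2=U-\xi S+\eta\sum_j(1-\cos\theta_j),\nonumber\\
U({\bf n})=\sum_jg_jn_j(n_j-1)+\sum_{i<j}J_{ij}(n_i-n_j)^2 .\label{U}
\end{gather}
The $g_j$ are bounded below, so $\gamma$ is of order $N$.

There is a $b>0$ such that $U\ge4bN$ whenever $|S-\gamma/2|\le\gamma/4$
and $N$ is large. To see this, suppose $U=o(N)$. The entries
$n_j\ne0,1$ are then $o(N)$ in number and contribute $o(N)$ to $S$. For
junctions farther than $\zeta N$ from the ends, $J_{ij}$ is at least of
order $\zeta^2/N$. Among them the number of zeros times the number of
ones is thus $o(N^2)$. So $S$ lies within $2\zeta N+o(N)$ of $0$ or
$\gamma$, for every $\zeta>0$, which proves the assertion.

Let $|\xi|\le\xi_0\le\min(b,1/2)$, and let $\Pi$ project on the
eigenvalues $h\le2bN$. Let $\chi_m$ project on $|S-\gamma/2|\le m$. For
$m\le\gamma/4$ we have $U-\xi S\ge3bN$ on its range. One tunneling
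event changes $S$ by less than $1$, so
$$\|(U-\xi S)\chi_m\Pi-\chi_m\Pi h\|\le2\eta N\|\chi_{m+1}\Pi\| .$$
The matrix element of the operator on the left between the leading
singular vectors of $\chi_m\Pi$ is at least $bN\|\chi_m\Pi\|$.
Iteration yields, for $2\eta<b$,
\begin{equation}\label{tail}
\|\chi_1\Pi\|\le(2\eta/b)^{\gamma/4-1}.
\end{equation}

Let $\chi$ project on $S<\gamma/2$. Let $f$ be a fixed smooth function
of $h/N$, with $0\le f\le1$, equal to $1$ below $b$ and to $0$ above
$2b$. Since $[h,\chi]=\chi_1[h,\chi]\chi_1$, Eq.~(\ref{tail}) gives
$\|[h,f\chi f]\|\le e^{-N}$ for small $\eta_0$ and large $N$.

Moreover $\|\partial_\xi f\|=O(1)$. Indeed, $|S|\le U+\gamma$ implies
$h+2N\ge N+|S|/2$. The operator $Z=N/(h+2N)$ thus has $\|Z\|\le1$ and
$\|\partial_\xi Z\|=\|ZSZ\|/N\le2$. Writing $f$ as a Fourier integral
of $e^{isZ}$ gives the bound. We can therefore fix $\xi_0$ so that
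$\langle f\chi f\rangle$ changes by less than $0.01$ between
$\xi=-\xi_0$ and $\xi=\xi_0$.

Consider any solution $\psi$ with $\langle H\rangle\le\delta N$ at
$x=0$, where $\delta<1$. By (\ref{speed}),
$|d\langle H\rangle^{1/2}/dx|\le\sqrt\gamma$, so
$\langle h\rangle\le2\sqrt\delta N$ at $\xi=-\xi_0$. At that point
$h\ge\xi_0|S|$, because $U\ge2|S|$ when $S<0$. For small enough
$\delta$, Markov's inequality gives there
\begin{equation}\label{left}
\langle1-\chi\rangle<0.01,\qquad\langle f\chi f\rangle>0.99 .
\end{equation}
At $\xi=+\xi_0$ we then have $\langle f\chi f\rangle>0.98$, whence
$$\|(1-\chi)\psi\|\le\|(1-\chi)f\psi\|+\|(1-f)\psi\|<2\sqrt{0.02}.$$

Next let $\varphi$ be any solution with $\langle H\rangle\le\delta N$
at $x=1$. The equation is invariant under $n_j\to1-n_j$, $x\to1-x$, and
complex conjugation. So (\ref{left}) gives $\|\chi\varphi\|<0.1$ at
$\xi=+\xi_0$. The conserved overlap of $\psi$ and $\varphi$ is thus
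less than $1/2$ in modulus. It follows that at $x=1$ the energy in the
state $\psi$ exceeds $\delta N$ with probability at least $3/4$. Our
initial energy is at most $\eta N$, so for $\eta_0\le\delta/4$ the
chain absorbs at least $\delta N/2$. Since
$d\langle H\rangle/dx=(C/e)\langle V\rangle$, this proves
(\ref{uniform}).

{\it Vanishing current}: Some lower limit on the current is
unavoidable. In the charge basis the off-diagonal elements of $H$ are
nonpositive and connect all states, and the spectrum is discrete. By
the Perron--Frobenius theorem the ground state is nondegenerate for
every $x$. The spectrum is continuous and periodic in $x$, so the
lowest level is separated by a positive gap.

By the adiabatic theorem \cite{Kato}, a chain prepared in this level
follows it as $I\to0$, during any fixed number of periods. The energy
converges too, because
$d\|H\psi\|/dx\le2(\gamma\langle H\rangle)^{1/2}$ bounds $\|H\psi\|$
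uniformly in $\omega$. The voltage averaged over these periods thus
tends to zero. In Ref.~\cite{BSZ}, by contrast, $V_0$ is established
within about $\Delta/E_C$ periods at any current.

The process omitted there is coherent tunneling of a pair through
several junctions \cite{Brink}. For ${\bf y}=0$ and $\eta=0$,
Eq.~(\ref{U}) shows that the lowest level has a single crossing per
period. It occurs at $x=1/2$, between $(0,\dots,0)$ and $(1,\dots,1)$.
These states are shifted equally by the Josephson term and are first
coupled in order $N$. To leading order their splitting is
\begin{equation}
D_N=2\left(\frac\eta2\right)^N\sum_\pi\prod_{m=1}^{N-1}
\frac1{U({\bf e}_{\pi(1)}+\dots+{\bf e}_{\pi(m)})},
\end{equation}
where $\pi$ runs over the orderings of the junctions and ${\bf e}_j$
are unit vectors. The slopes of the two levels differ by $2\gamma$. The
Landau--Zener formula then gives the probability $\exp(-I_N/I)$ of
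leaving the lowest level, with
\begin{equation}
I_N=I_Z\frac{D_N^2}{\gamma\eta^2}\propto E_J^{2N}.
\end{equation}
For example,
$I_2=I_Z\eta^2(1+\epsilon)^3(3+\epsilon)^2/2\epsilon^2$.

To summarize, a Bragg reflection in one junction pushes other junctions
past their own critical surfaces. This raises the bound $\bar V\ge V_0$
of Ref.~\cite{BSZ} by a factor of order $N$, for every ratio $C_0/C$.
In a long disordered chain the switched fraction tends to one, however
small the Zener probability is. The reflection rule holds at fixed $N$
and small $E_J$ for $I\gg I_Z\eta\ln(1/\eta)$. For chains comparable to
the screening length the voltage in the first period remains extensive
down to exponentially low currents, while for $I\ll I_N$ Bloch
oscillations are restored. We have not determined the dc voltage
between $I_N$ and $I_Z\eta\ln(1/\eta)$, and our arguments do not cover
two-dimensional arrays.

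\begin{thebibliography}{99}
\bibitem{Kanda} A.~Kanda and S.~Kobayashi, preprint (1996), as
described in Ref.~\cite{BSZ}.
\bibitem{Ikegami} H.~Ikegami and Y.~Nakamura, arXiv:2211.12435.
\bibitem{BSZ} Ya.~M.~Blanter, G.~Sch\"on, and A.~D.~Zaikin, Phys. Rev.
B {\bf 55}, 8452 (1997); cond-mat/9608070.
\bibitem{Maibaum} F.~Maibaum, S.~V.~Lotkhov, and A.~B.~Zorin,
arXiv:1106.5328.
\bibitem{Cedergren} K.~Cedergren {\it et al.}, Phys. Rev. Lett.
{\bf 119}, 167701 (2017); arXiv:1702.04386.
\bibitem{WuNiu} B.~Wu and Q.~Niu, Phys. Rev. A {\bf 61}, 023402 (2000).
\bibitem{Garanin} D.~A.~Garanin, Phys. Rev. B {\bf 68}, 014414 (2003);
cond-mat/0302107.
\bibitem{Miyashita} S.~Miyashita, H.~De~Raedt, and B.~Barbara,
arXiv:0903.3739.
\bibitem{SZ} G.~Sch\"on and A.~D.~Zaikin, Phys. Rep. {\bf 198}, 237
(1990).
\bibitem{Bakhvalov} N.~S.~Bakhvalov, G.~S.~Kazacha, K.~K.~Likharev, and
S.~I.~Serdyukova, Sov. Phys. JETP {\bf 68}, 581 (1989); G.~Y.~Hu and
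R.~F.~O'Connell, Phys. Rev. B {\bf 49}, 16773 (1994).
\bibitem{MS} R.~E.~Mirollo and S.~H.~Strogatz, SIAM J. Appl. Math.
{\bf 50}, 1645 (1990). There an oscillator pushed over its threshold
fires at once. Here energy conservation forbids this.
\bibitem{foot} The proof also covers ${\bf y}=0$ if $M$ is prime and
$\epsilon$ is transcendental. An off-diagonal element of $[W,P_1]$ with
$\Omega_{\bf mn}\equiv0$ requires
${\bf m}-{\bf n}={\bf e}_i-{\bf e}_{M-i}$, since only mirror partners
have equal $g_i$. Then $\Omega_{\bf mn}=2[K({\bf m}-\bar{\bf n})]_i$,
where $\bar{\bf n}$ is the mirror image of ${\bf n}$. For prime $M$ no
eigenvector of $A$ has a vanishing component. So this is a nonzero
rational function of $\epsilon$ with rational coefficients, unless
${\bf m}=\bar{\bf n}$. In the latter case $P_{\bf m}=P_{\bf n}$.
\bibitem{SW} J.~R.~Schrieffer and P.~A.~Wolff, Phys. Rev. {\bf 149},
491 (1966).
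\bibitem{Yin} C.~Yin, F.~M.~Surace, and A.~Lucas, arXiv:2408.05261;
C.~Yin and A.~Lucas, arXiv:2603.13212.
\bibitem{Kato} T.~Kato, J. Phys. Soc. Jpn. {\bf 5}, 435 (1950);
J.~E.~Avron, R.~Seiler, and L.~G.~Yaffe, Commun. Math. Phys. {\bf 110},
33 (1987). For a smooth family of Hamiltonians with a common domain, an
isolated eigenstate is followed on a bounded interval of $x$ up to a
phase and an error $O(\omega)$ in norm.
\bibitem{Brink} For such processes in small circuits see A.~Maassen van
den Brink, A.~A.~Odintsov, P.~A.~Bobbert, and G.~Sch\"on, Z. Phys. B
{\bf 85}, 459 (1991).
\end{thebibliography}
\end{document}
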